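\documentclass{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\boldm}{\boldsymbol{m}}
\newcommand{\boldn}{\boldsymbol{n}}
\newcommand{\boldC}{\boldsymbol{C}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}

\title{Forrester-Baxter paths as words in two folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<p'$ be co-prime, and let $ps\equiv\pm1\pmod{p'}$. We show that the
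Forrester-Baxter paths that begin and end at height $s$ are encoded by
closed orbits of the two maps
$$
x\mapsto|x-p|,\qquad x\mapsto|x-(p'-p)|.
$$
In this encoding, the transforms of Foda, Lee, Pugai and Welsh become:
\begin{description}
\item[1] for $\D$, the exchange of the two maps;
\item[2] for $\B$, the identity $|(a+b-x)-a|=|x-b|$.
\end{description}
Euclid's algorithm then gives a short, self-contained proof of the
Berkovich-McCoy constant-sign expression for the path generating function.
The only $q$-series fact that the proof needs is that a Gaussian polynomial
counts partitions in a rectangle.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

The character of least conformal dimension in the minimal model $\M^{p,p'}$
is the $L\to\infty$ limit of a polynomial $\chi^{p,p'}_s(L)$, which
$q$-counts certain paths of Forrester and Baxter \cite{fb}. Berkovich and
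McCoy \cite{bm} found a constant-sign expression for this polynomial. It has
one summation variable for each step but the last of the subtractive
Euclidean algorithm on $(p,p'-p)$.

One would like a description of the paths on which that algorithm acts
visibly. We give one here, in which $p$ and $p'-p$ are the points at which a
line is folded.

\subsection{Earlier proofs}

Three kinds of proof are available. That of Berkovich, McCoy and Schilling
\cite{bms} uses recurrences for a large family of constant-sign sums.

That of Foda, Lee and Welsh \cite{flw} follows Burge \cite{burge} (see
\cite{warnaar} for a concise account of the method). It adds a second size
parameter, proves a seed identity, iterates a transform derived from the
$q$-Saalsch\"utz sum, and then removes the extra parameter. It reaches the
paths only through the alternating-sign formula of \cite{fb}.

That of Foda, Lee, Pugai and Welsh \cite{flpw} is combinatorial, and is the
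closest to this work. It relates different models by a Bailey-type transform
$\B$, which generalises one of Agarwal and Bressoud \cite{ab}, and a duality
$\D$. These are analysed by means of a second weight function, striking
sequences, a sixteen-case check on flips, and six particle moves. The method
was extended to other endpoints in \cite{fw,welsh}.

We take from \cite{flpw} the two transforms, the distinction between scoring
and non-scoring vertices, and the plan of following the continued fraction.
Recording a path as a word in these two vertex types is due to Welsh
\cite{welsh-words}, and the removal of adjacent scoring pairs is used in this
setting in \cite{bfmw}.\footnote{Jacob and Mathieu \cite{jm} simplify the
weights in a different way, by passing to generalised Bressoud paths when
$p'\ge2p-1$.} Iteration of the maps $x\mapsto|x-\theta|$ is a topic in
probability that goes back to Letac. The orbits of two such maps, the larger
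of which acts as a reflection, are described in \cite{allpz}. We have not
found these maps connected with Forrester-Baxter paths elsewhere.

\subsection{Purpose}

We prove Theorem 5.3 of \cite{flpw}, for all $p$, $p'$ and $L$, directly from
the weights of \cite{fb}. Three observations shorten the argument.
\begin{enumerate}
\item One integer $x$, moved by two folds, records both the height of a path
      and its position relative to the bands.
\item The $\B$-transform then amounts to reading a word in blocks. No
      particle has to be moved.
\item After a shift of the weight, each step of Euclid's algorithm
      contributes a centred Gaussian polynomial and nothing else. The cases
      $p'>2p$ and $p'<2p$ merge, and the quadratic form in the answer appears
      on undoing the centring.
\end{enumerate}
We do not treat the other endpoints of \cite{bms,fw,welsh}, or the
two-parameter identities of \cite{flw}.

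\subsection{Organisation}

In \S1, we turn paths into words. In \S2, we apply the two transforms to
words. In \S3, we set up the notation for Euclid's algorithm. In \S4, we
obtain the constant-sign expression and its limit.

The proof of the theorem does not use Appendix A. There we check that the
other two descriptions of $\chi^{p,p'}_s(L)$ in \cite{flpw}, by scoring
vertices and by an alternating sum, agree with the one used here.

\section{Paths}

\subsection{Definitions}

Fix co-prime integers $0<p<p'$, and an integer $s$ with $1\le s\le p'-2$ and
$ps\equiv\pm1\pmod{p'}$.\footnote{Such an $s$ exists whenever $p'\ge3$, and
the least one is the $s_0$ of \cite[\S1.7]{flpw}. For $p=1$ it is $s_0=1$,
with $r_0=0$. For $p'=2$, there is no admissible pair of heights $s,s+1$.}
Let $L\ge0$ be even, and put
$$
a=p,\qquad b=p'-p.
$$
A {\it path} is a sequence $h_0,h_1,\ldots,h_{L+1}$ in $\{1,\ldots,p'-1\}$
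with steps $\epsilon_i=h_i-h_{i-1}=\pm1$, and with $h_L=s$ and $h_{L+1}=s+1$.
It is {\it closed} if $h_0=s$. The closed paths form the set
$\P^{p,p'}_s(L)$.

Put $z_i=bh_i/p'$, which is never an integer, and $v_i=\lfloor z_i\rfloor$.
The local weights of \cite{fb} are
$$
\gamma_i=\begin{cases}
1/2&\text{if }\epsilon_{i+1}=\epsilon_i,\\
\epsilon_{i+1}v_{i+1}&\text{if }\epsilon_{i+1}=-\epsilon_i.
\end{cases}
$$
With the normalisation of \cite[Appendix A]{flpw}, the weight of a closed
path and the generating function are
\begin{equation}\label{WtDef}
\wt(h)=\sum_{i=1}^Li\gamma_i-\frac L2\,v_{L+1},\qquad
\chi^{p,p'}_s(L)=\sum_{h\in\P^{p,p'}_s(L)}q^{\wt(h)}.
\end{equation}
This polynomial is written $\chi^{p,p'}_{s,s,s+1}(L)$ in \cite{flpw}.

\subsection{Folds and loops}

Given any positive co-prime $a$ and $b$, let the letters $A$ and $B$ act as
the {\it folds}
$$
A(x)=|x-a|,\qquad B(x)=|x-b|.
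$$
The {\it orbit} of a word $w=w_1\cdots w_L$ in these letters is defined from
right to left, by $x_L=1$ and $x_{i-1}=w_i(x_i)$.

\begin{definition}
The word $w$ is an $(a,b)$-loop if its orbit avoids $0$ and ends at $x_0=1$,
and each letter occurs in $w$ an even number of times. Its centred weight is
$$
\omega_{a,b}(w)=\frac14\Bigl(\sum_{i:\,w_i=B}(2i-L)-E(w)\Bigr),
$$
where $E(w)$ is the number of $i$ for which either $w_i=A$ and $x_i>a$, or
$w_i=B$ and $x_i<b$.
\end{definition}

\subsection{The word of a path}\label{WordSec}

Let $h$ be a path. For $1\le i\le L+1$, let $k_{i-1}$ be the first integer
met on leaving $z_i$ in the direction of $z_{i-1}$:
\begin{equation}\label{kDef}
k_{i-1}=v_i+\tfrac12(1-\epsilon_i).
\end{equation}
Define the positive integers
$$
x_{i-1}=p'|z_{i-1}-k_{i-1}|,\qquad y_i=p'|z_i-k_{i-1}|.
$$
The points $k_{i-1}$ and $z_{i-1}$ lie on the same side of $z_i$, at
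distances $y_i/p'<1$ and $b/p'$. Hence
\begin{equation}\label{xyEq}
x_{i-1}=|y_i-b|<\max(a,b)\le p'-1.
\end{equation}
In particular, $k_i$ is one of the two integers adjacent to $z_i$. For
$1\le i\le L$, so is $k_{i-1}$, and we define a letter $w_i$ by comparing
them:
\begin{equation}\label{LetterDef}
\begin{array}{lll}
w_i=B&\text{if }k_i=k_{i-1},&\text{in which case }y_i=x_i;\\[1mm]
w_i=A&\text{if }k_i=k_{i-1}+\epsilon_i,&\text{in which case }y_i=a+b-x_i.
\end{array}
\end{equation}
In both cases, (\ref{xyEq}) reads $x_{i-1}=w_i(x_i)$.

Since $x_i=|bh_i-p'k_i|$ and $bs\equiv\pm1\pmod{p'}$, the bound in
(\ref{xyEq}) shows that
\begin{equation}\label{OneEq}
x_i=1\quad\Longleftrightarrow\quad h_i\in\{s,p'-s\}.
\end{equation}
Thus $x_L=1$, and the $x_i$ are the orbit of $w=w_1\cdots w_L$.

\begin{lemma}\label{BijLem}
The map $h\mapsto w$ is a bijection from $\P^{p,p'}_s(L)$ to the set of
$(a,b)$-loops of length $L$.
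\end{lemma}

\Proof Build a path from right to left. Once $h_i$ and $h_{i+1}$ are known,
so is $k_i$. The two choices of $h_{i-1}$ give the two choices of $k_{i-1}$,
and hence the two letters $w_i$. For either choice, the calculation above
gives $|bh_{i-1}-p'k_{i-1}|=w_i(x_i)<p'$. So $h_{i-1}$ takes a forbidden
value, $0$ or $p'$, exactly when $w_i(x_i)=0$. Therefore paths correspond
bijectively to words whose orbits avoid $0$.

As $p'\ge3$, a height $h$ admits at most one $k$ with $|bh-p'k|=1$. By
(\ref{OneEq}), it follows that $x_0=1$ if and only if
$$
(h_0,k_0)=(s,k_L)\quad\text{or}\quad(h_0,k_0)=(p'-s,\,b-k_L).
$$
Now $h_0-s$ is even, and by (\ref{LetterDef}), $k_L-k_0$ has the parity of
the number of $A$s. In the first case this number is even, and so is the
number of $B$s. In the second case $p'$ is even, so $b$ is odd and the number
of $A$s is odd. Thus $w$ is a loop precisely in the first case, that is, when
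$h$ is closed.
\cqfd

\begin{lemma}\label{WtLem}
If the loop $w$ of a closed path $h$ contains $d$ letters $B$, then
$$
\wt(h)=\omega_{a,b}(w)+\tfrac14Ld.
$$
\end{lemma}

\Proof Let $\beta_i$ be $1$ if $w_i=B$ and $0$ otherwise, and let
$g_i=\epsilon_iv_i$. By (\ref{LetterDef}) and (\ref{kDef}),
\begin{equation}\label{BetaEq}
1-\beta_i=\epsilon_i(k_i-k_{i-1})
=\epsilon_i(v_{i+1}-v_i)+\tfrac12(1-\epsilon_i\epsilon_{i+1}).
\end{equation}
For either value of $\epsilon_i\epsilon_{i+1}$, this gives
$2\gamma_i=\beta_i+g_{i+1}-g_i$. Summing by parts in (\ref{WtDef}), with
$g_{L+1}=v_{L+1}$, we get
\begin{equation}\label{PartsEq}
2\wt(h)=\sum_{i=1}^Li\beta_i-\sum_{i=1}^Lg_i.
\end{equation}
Since $h$ is closed, its first $L$ steps can be paired, each up-step with a
down-step between the same two heights. A pair contributes $1$ to $\sum g_i$
if an integer separates its two values of $z$, and $0$ otherwise. An integer
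separates $z_{i-1}$ from $z_i$ exactly when $y_i<b$. By (\ref{LetterDef}),
these are the indices counted by $E(w)$. So $\sum g_i=E(w)/2$, and the lemma
follows.
\cqfd

For example, take $(p,p')=(3,8)$ and $s=3$, so that $(a,b)=(3,5)$. The path
$3,4,5,6,5,4,3,4$ has
$$
(k_0,\ldots,k_6)=(2,3,3,4,3,2,2),\qquad(x_0,\ldots,x_6)=(1,4,1,2,1,4,1),
$$
and $w=ABAAAB$. Here $E(w)=4$, $\omega_{3,5}(w)=0$ and $\wt(h)=3$.

\section{The two transforms}

In this section, $a$ and $b$ are arbitrary positive co-prime integers.

\subsection{The $\D$-transform}

\begin{lemma}\label{DLem}
Exchanging the two letters maps the $(a,b)$-loops $w$ bijectively to the
$(b,a)$-loops $\hat w$, and $\omega_{b,a}(\hat w)=-\omega_{a,b}(w)$.
\end{lemma}

\Proof The two words have the same orbit. Since it avoids $0$, no fold is
applied at its own folding point, and so $E(w)+E(\hat w)=L$. Also
$\sum_{i=1}^L(2i-L)=L$.
\cqfd

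\subsection{The $\B$-transform}

Every word can be written uniquely as
$$
W=B^{e_0}\,(AB^{e_1})(AB^{e_2})\cdots(AB^{e_m}).
$$
Define $w=w_1\cdots w_m$ by taking $w_j=A$ if $e_j$ is even, and $w_j=B$ if
$e_j$ is odd. Put $\nu_j=\lfloor e_j/2\rfloor$ for $0\le j\le
m$.\footnote{In the language of \cite{flpw}, the $\nu_j$ count particles.}

\begin{lemma}\label{BLem}
The word $W$ is an $(a,a+b)$-loop if and only if $e_0$ is even and $w$ is an
$(a,b)$-loop. In that case,
$$
\omega_{a,a+b}(W)=\omega_{a,b}(w)+\sum_{j=0}^m\Bigl(j-\frac m2\Bigr)\nu_j.
$$
\end{lemma}

\Proof Each letter $B$ of $W$ acts on $I=\{1,\ldots,a+b-1\}$ as the
involution $x\mapsto a+b-x$. Since $|(a+b-x)-a|=|x-b|$, the block $AB^{e_j}$
acts on $I$ as the letter $w_j$ does for the pair $(a,b)$. The values of this
action are less than $\max(a,b)\le a+b-1$. Hence the orbit of $W$ avoids $0$
if and only if the orbit $x_m,\ldots,x_0$ of $w$ does. Assume that both do.

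If $e_0$ is odd, then $W$ is not a loop. Indeed, for $m>0$ its orbit ends at
$a+b-x_0>1$, and for $m=0$ it has an odd number of $B$s. If $e_0$ is even,
then both orbits end at $x_0$. Moreover, the number of $A$s in $W$ is the
length of $w$, and the numbers of $B$s in $W$ and $w$ have the same parity.
This proves the first statement.

Let $d=\sum_je_j$. Every $B$ of $W$ is counted by $E(W)$. The $A$ of the
$j$th block is applied at $x_j$ if $w_j=A$, and at $a+b-x_j$ if $w_j=B$, so
it is counted exactly when $w_j$ is counted by $E(w)$. Thus $E(W)=d+E(w)$.

For the letter in position $i$ of $W$, the quantity $2i-(m+d)-1$ is the
number of letters to its left less the number to its right. When this is
summed over the $B$s, each pair of $B$s cancels, which leaves
$\sum_je_j(2j-m)$. Therefore
$$
4\omega_{a,a+b}(W)=\sum_{j=0}^me_j(2j-m)-E(w)
=4\omega_{a,b}(w)+2\sum_{j=0}^m\nu_j(2j-m).
$$
\cqfd

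\subsection{A recurrence}

Write $(q)_n=(1-q)\cdots(1-q^n)$. The Gaussian polynomial $\gauss NM$ is
$(q)_N/((q)_M(q)_{N-M})$ for $0\le M\le N$, and is $0$ otherwise. For
$m,\nu\ge0$, the polynomial $\gauss{m+\nu}m$ generates the partitions with at
most $\nu$ parts, each at most $m$ \cite[Theorem 3.1]{andrews}. So, for
$m\ge0$ and any integer $\nu$,
\begin{equation}\label{CentredEq}
\langle m,\nu\rangle:=
\sum_{\substack{\nu_0,\ldots,\nu_m\ge0\\ \nu_0+\cdots+\nu_m=\nu}}
q^{\sum_j(j-m/2)\nu_j}=q^{-m\nu/2}\gauss{m+\nu}m.
\end{equation}
Replacing $j$ by $m-j$ shows that $\langle m,\nu\rangle$ is invariant under
$q\to q^{-1}$.

For even $m,d\ge0$, let $H_{a,b}(m,d)$ be the sum of $q^{\omega_{a,b}(w)}$
over the $(a,b)$-loops that have $m$ letters $A$ and $d$ letters $B$.

\begin{corollary}\label{RecCor}
We have $H_{1,1}(m,d)=\delta_{m,0}\delta_{d,0}$, and
\begin{align}
H_{a,a+b}(m,d)&=\sum_{\substack{0\le l\le m\\ l\text{ even}}}
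\Bigl\langle m,\frac{d-l}2\Bigr\rangle\,H_{a,b}(m-l,l),\label{RecEq}\\
H_{a,b}(m,d)&=H_{b,a}(d,m).\label{SymEq}
\end{align}
\end{corollary}

\Proof For $a=b=1$, both folds send $1$ to $0$, so only the empty word is a
loop. In Lemma \ref{BLem}, the loop $w$ and the $\nu_j\ge0$ may be chosen
freely, and if $w$ has $l$ letters $B$ then $d=l+2\sum_j\nu_j$. This gives
(\ref{RecEq}).

By Lemma \ref{DLem}, (\ref{SymEq}) holds once $q$ is inverted on one side.
It remains to see that $H_{a,b}$ is invariant under $q\to q^{-1}$. By the
same lemma we may assume $a\le b$, and then invariance follows from
(\ref{RecEq}) by induction on $a+b$.
\cqfd

\section{Continued fractions and the $\boldm\boldn$-system}

\subsection{Euclid's algorithm}

Let $p'/p$ have continued fraction $(c_0,c_1,\ldots,c_n)$, with $c_n\ge2$. As
in \cite{flpw}, put
$$
t=c_0+\cdots+c_n-2,\qquad t_\mu=c_0+\cdots+c_{\mu-1}-1\quad(1\le\mu\le n).
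$$
We call $t_1,\ldots,t_n$ the {\it turning} indices.

Start from $(a_{-1},b_{-1})=(p,p')$, and obtain each pair $(a_j,b_j)$ from
the previous one by subtracting its smaller entry from its larger. The
subtractions come in runs of lengths $c_0,\ldots,c_{n-1},c_n-1$, which act
alternately on the second entry and the first. Hence $(a_0,b_0)=(p,p'-p)$ and
$(a_t,b_t)=(1,1)$. For $0\le j<t$, the larger entry changes sides between
level $j-1$ and level $j$ exactly when $j$ is turning.

\subsection{The generalised Cartan matrix}

Let $\boldC=(C_{ij})_{0\le i,j<t}$ be the tri-diagonal matrix of
\cite{bm,flpw}:
$$
(C_{j,j-1},C_{j,j},C_{j,j+1})=\begin{cases}
(-1,1,1)&\text{if $j$ is turning},\\
(-1,2,-1)&\text{otherwise},
\end{cases}
$$
where entries with an index out of range are omitted. Given
$\boldm=(m_0,\ldots,m_{t-1})$, put $m_{-1}=m_t=0$ and, for $0\le j<t$,
$$
n_j=-\tfrac12(\boldC\boldm)_j,\qquad
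d_j=\begin{cases}
m_{j+1}&\text{if $j$ is turning},\\
m_j-m_{j+1}&\text{otherwise}.
\end{cases}
$$
Then
\begin{equation}\label{MNEq}
2n_j=m_{j-1}-m_j-d_j.
\end{equation}

\section{Generating functions and character formulae}

\subsection{The constant-sign expression}

\begin{theorem}\label{MainThrm}
Let $0<p<p'$ be co-prime, and let $1\le s\le p'-2$ satisfy
$ps\equiv\pm1\pmod{p'}$. For every even $L\ge0$,
$$
\chi^{p,p'}_s(L)=\sum_{\boldm}
q^{\frac14\boldm^T\boldC\boldm-\frac14L^2}
\prod_{j=1}^{t-1}\gauss{m_j-\frac12(\boldC\boldm)_j}{m_j},
$$
where $m_0=L$, and $m_1,\ldots,m_{t-1}$ run over the non-negative even
integers.
\end{theorem}

\Proof For $0\le j<t$, let $K_j(m_j,m_{j+1})$ be the sum of $q^\omega$ over
the $(a_j,b_j)$-loops of length $m_j$ in which the letter with the smaller
folding point occurs $m_{j+1}$ times. In such a loop, the letter that had the
larger folding point at level $j-1$ occurs $d_j$ times.

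For $1\le j<t$, apply (\ref{RecEq}) at level $j-1$, using (\ref{SymEq}) on
both sides if $a_{j-1}>b_{j-1}$. Here $m=m_j$, $d=m_{j-1}-m_j$ and $l=d_j$,
so (\ref{MNEq}) gives
$$
K_{j-1}(m_{j-1},m_j)=\sum_{m_{j+1}}\langle m_j,n_j\rangle\,K_j(m_j,m_{j+1}).
$$
(Both sides vanish if $m_j>m_{j-1}$.) At level $t-1$ the pair is $(1,2)$ or
$(2,1)$, and Corollary \ref{RecCor} gives
$K_{t-1}(m_{t-1},m_t)=\delta_{m_t,0}$.

At level $0$, the letter $B$ occurs $d_0=(\boldC\boldm)_0-L$ times. Lemmas
\ref{BijLem} and \ref{WtLem} therefore yield
$$
\chi^{p,p'}_s(L)=\sum_{m_1}q^{Ld_0/4}K_0(L,m_1)
=\sum_{\boldm}q^{Ld_0/4}\prod_{j=1}^{t-1}\langle m_j,n_j\rangle.
$$
On substituting (\ref{CentredEq}), the exponent of $q$ becomes
$$
\tfrac14L\bigl((\boldC\boldm)_0-L\bigr)
+\tfrac14\sum_{j=1}^{t-1}m_j(\boldC\boldm)_j
=\tfrac14\boldm^T\boldC\boldm-\tfrac14L^2.
$$
\cqfd

\subsection{Character formulae}

Let $p\ge2$, and let $r$ satisfy $|ps-p'r|=1$. Letting $L\to\infty$ in
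Proposition \ref{BosProp} below shows that $\chi^{p,p'}_s(L)$ tends to the
normalised Virasoro character \cite{rocha}
$$
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{\lambda\in\mathbb Z}
\bigl(q^{\lambda^2pp'+\lambda(p'r-ps)}-q^{(\lambda p+r)(\lambda p'+s)}\bigr).
$$
The limit of the constant-sign side is taken as in \cite[\S5.2]{flpw}.

\begin{corollary}
With $\tau=t_1$,
$$
\chi^{p,p'}_{r,s}=\sum
\frac{q^{\frac14(d_0^2+\cdots+d_{t-1}^2)}}
{(q)_{n_1}\cdots(q)_{n_\tau}(q)_{m_{\tau+1}}}
\prod_{j=\tau+2}^{t-1}\gauss{m_j+n_j}{m_j}.
$$
The sum is over $n_1,\ldots,n_\tau\ge0$ and even
$m_{\tau+1},\ldots,m_{t-1}\ge0$, and for $j\le\tau$ we take
$d_j=m_{\tau+1}+2(n_{j+1}+\cdots+n_\tau)$.
\end{corollary}

\Proof For every $j$, we have $m_jd_j=d_j^2+m_{j+1}(m_j-m_{j+1})$. With
(\ref{MNEq}), this gives $\boldm^T\boldC\boldm-L^2=\sum_jd_j^2$. For
$1\le j\le\tau$, we have $2n_j=d_{j-1}-d_j$ and
$m_j=L-d_0-\cdots-d_{j-1}$. So the terms of Theorem \ref{MainThrm} may be
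indexed by the stated variables.

The $m_j$ weakly decrease in every non-zero term, so a bound on $d_0$ bounds
all these variables. The limit may therefore be taken term by term. As
$L\to\infty$, so do $m_1,\ldots,m_\tau$, and also $n_{\tau+1}$ if $\tau+1<t$.
The corresponding Gaussian polynomials give the stated denominators.
\cqfd

\appendix

\section{Other descriptions of the generating function}

\subsection{Scoring vertices}

By (\ref{BetaEq}), $w_i=B$ exactly when the $i$th vertex is straight with
$v_{i+1}=v_i$, or is a turn with $v_{i+1}\ne v_i$. These are the scoring
vertices of \cite{flpw}, and the next lemma recovers the weights that they
are given there. Put $r_i=h_i-k_i$.

\begin{lemma}\label{ScoreLem}
For a closed path,
$\wt(h)=\frac12\sum_{i=1}^L\beta_i\bigl(i-\epsilon_i(h_i-s)\bigr)$.
\end{lemma}

\Proof Let $\Gamma_i=\frac12k_i(k_i-1)-\frac12(r_i-s)(r_i-s+1)$. If $w_i=A$,
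then $r_i=r_{i-1}$, and the smaller of $k_{i-1},k_i$ is $v_i$. If $w_i=B$,
then $k_i=k_{i-1}$, and the larger of $r_{i-1},r_i$ is $h_i-v_i$. In both
cases,
$$
\Gamma_i-\Gamma_{i-1}=g_i-\beta_i\epsilon_i(h_i-s).
$$
Since $\Gamma_0=\Gamma_L$, the lemma follows from (\ref{PartsEq}).
\cqfd

\subsection{The alternating-sign expression}

The following formula, and its proof by recurrence, come from
\cite{fb,abbbfv}. For $L\ge0$ and $L+s-h$ even, define
\begin{align*}
X_L(h,r)=\sum_{\lambda\in\mathbb Z}\biggl(
&q^{\lambda^2pp'+\lambda(p'r-ps)}\gauss L{\frac{L+s-h}2-p'\lambda}\\
&-q^{(\lambda p+r)(\lambda p'+s)}\gauss L{\frac{L+s-h}2-p'\lambda-s}\biggr).
\end{align*}

\begin{proposition}\label{BosProp}
If $|ps-p'r|=1$, then $\chi^{p,p'}_s(L)=X_L(s,r)$.
\end{proposition}

\Proof Let $0<h<p'$, and now let $r$ be either integer adjacent to $ph/p'$.
Consider the sequences $h_0=s,\ldots,h_L=h$ in $\{1,\ldots,p'-1\}$ with steps
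$\pm1$. Give them letters as in \S\ref{WordSec}, taking $k_L=h-r$, and weight
them by the sum in Lemma \ref{ScoreLem}. Let $F_L(h,r)$ be their generating
function. It suffices to show that $F_L(h,r)=X_L(h,r)$.

Let $e$ be the sign of $p'r-ph$. The last letter is $A$ if $\epsilon_L=-e$,
and $B$ if $\epsilon_L=e$. So, for $L\ge1$,
$$
F_L(h,r)=F_{L-1}(h+e,r)+q^{(L-e(h-s))/2}F_{L-1}(h-e,r-e).
$$
By (\ref{xyEq}), the only arguments out of range that can occur on the right
are $(0,0)$ and $(p',p)$, where we put $F=0$. Also $F_0(h,r)=\delta_{h,s}$.

Each term of $X_L(h,r)$ has the form $\pm q^{Q+rN}\gauss LM$, where
$M=\frac12(L+s-h)-N$, and $Q$ and $N$ do not depend on $L$, $h$ or $r$. Such
a term obeys the recurrence for $e=1$ and for $e=-1$, because
$$
\gauss LM=\gauss{L-1}{M-1}+q^M\gauss{L-1}M
=\gauss{L-1}M+q^{L-M}\gauss{L-1}{M-1}.
$$
The two halves of $X_L$ cancel at $(0,0)$ on replacing $\lambda$ by
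$-\lambda$ in the second, and at $(p',p)$ on replacing $\lambda$ by
$-\lambda-1$. Finally, $X_0(h,r)=\delta_{h,s}$ for $0<h<p'$. Induction on $L$
completes the proof.
\cqfd

\begin{thebibliography}{99}

\bibitem{allpz}
A.~Abrams, H.~Landau, Z.~Landau, J.~Pommersheim and E.~Zaslow,
{\it An iterated random function with Lipschitz number one},
Theory Probab. Appl. {\bf 47} (2003); arXiv:2506.22420.

\bibitem{ab}
A.~K.~Agarwal and D.~M.~Bressoud,
{\it Lattice paths and multiple basic hypergeometric series},
Pacific J. Math. {\bf 136} (1989), 209--228.

\bibitem{andrews}
G.~E.~Andrews, {\it The theory of partitions}, Addison-Wesley, 1976.

\bibitem{abbbfv}
G.~E.~Andrews, R.~J.~Baxter, D.~M.~Bressoud, W.~H.~Burge, P.~J.~Forrester and
G.~Viennot, {\it Partitions with prescribed hook differences},
European J. Combin. {\bf 8} (1987), 341--350.

\bibitem{bm}
A.~Berkovich and B.~M.~McCoy,
{\it Continued fractions and fermionic representations for characters of
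$M(p,p')$ minimal models}, Lett. Math. Phys. {\bf 37} (1996), 49--66.

\bibitem{bms}
A.~Berkovich, B.~M.~McCoy and A.~Schilling,
{\it Rogers-Schur-Ramanujan type identities for the $M(p,p')$ minimal models
of conformal field theory}, Comm. Math. Phys. {\bf 191} (1998), 325--395.

\bibitem{bfmw}
O.~Blondeau-Fournier, P.~Mathieu and T.~A.~Welsh,
{\it A bijection between paths for the $\M(p,2p+1)$ minimal model Virasoro
characters}, Ann. Henri Poincar\'e {\bf 11} (2010), 101--125.

\bibitem{burge}
W.~H.~Burge, {\it Restricted partition pairs},
J. Combin. Theory Ser. A {\bf 63} (1993), 210--222.

\bibitem{flpw}
O.~Foda, K.~S.~M.~Lee, Y.~Pugai and T.~A.~Welsh,
{\it Path generating transforms}, arXiv:math/9810043.

\bibitem{flw}
O.~Foda, K.~S.~M.~Lee and T.~A.~Welsh,
{\it A Burge tree of Virasoro-type polynomial identities},
arXiv:q-alg/9710025.

\bibitem{fw}
O.~Foda and T.~A.~Welsh,
{\it On the combinatorics of Forrester-Baxter models},
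Progr. Math. {\bf 191} (2000), 49--103.

\bibitem{fb}
P.~J.~Forrester and R.~J.~Baxter,
{\it Further exact solutions of the eight-vertex SOS model and
generalizations of the Rogers-Ramanujan identities},
J. Stat. Phys. {\bf 38} (1985), 435--472.

\bibitem{jm}
P.~Jacob and P.~Mathieu, {\it Particles in RSOS paths},
J. Phys. A {\bf 42} (2009), 122001.

\bibitem{rocha}
A.~Rocha-Caridi,
{\it Vacuum vector representations of the Virasoro algebra}, in
Vertex operators in mathematics and physics, Springer, 1985.

\bibitem{warnaar}
S.~O.~Warnaar,
{\it The generalized Borwein conjecture. I. The Burge transform},
arXiv:math/0011220.

\bibitem{welsh-words}
T.~A.~Welsh, {\it Paths, Virasoro characters and fermionic expressions}, in
Symmetry and structural properties of condensed matter, World Scientific,
2003.

\bibitem{welsh}
T.~A.~Welsh,
{\it Fermionic expressions for minimal model Virasoro characters},
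arXiv:math/0212154.

\end{thebibliography}

\end{document}
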